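# Koszul complexes, Brieskorn lattices and Bernstein–Sato polynomials of projective hypersurfaces with arbitrary isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ define a projective hypersurface with arbitrary isolated singularities. We relate the Koszul cohomologies and Brieskorn modules of $f$ to the Hodge filtration on its Milnor cohomology, by exact sequences whose other terms are local. This gives a refinement of Varchenko's spectral bound that answers a question of Dimca and Saito. It also gives the exact page at which the pole order spectral sequence degenerates. We determine the Bernstein–Sato polynomial of $f$, with multiplicities, by finite linear systems built from the local Brieskorn lattices. Finally, with no hypothesis on the singular locus, we show that the minimal exponent attains its standard lower bound only for cones over smooth hypersurfaces. This proves a conjecture of Dimca and Saito.

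## Introduction

Let $Z\subset\mathbb P^{n-1}$ be defined by a reduced homogeneous polynomial $f\in R:=\mathbb C[x_1,\dots,x_n]$ of degree $d$, with $n,d\ge3$. Except in Theorem 4 and Section 1, we suppose:

$$\Sigma:=\operatorname{Sing}Z\ \text{ is finite and nonempty.}\tag{IS}$$

Let $\Omega^j$ be the module of polynomial $j$-forms, graded by $\deg x_i=\deg \mathrm dx_i=1$, and let $\mathfrak m=(x_1,\dots,x_n)$. Following [DS], put

$$M=\Omega^n/\mathrm df\wedge\Omega^{n-1},\quad N=H^{n-1}(\Omega^\bullet,\mathrm df\wedge)(-d),\quad M'=H^0_{\mathfrak m}M,\quad M''=M/M'.$$

Write $\nu_k,\mu'_k,\mu''_k$ for the dimensions of $N_k,M'_k,M''_k$. Define $\gamma_k$ by $\sum\gamma_kt^k=(t+\dots+t^{d-1})^n$, and let $\tau_Z$, $\mu_Z$ be the total Tjurina and Milnor numbers. By [DS, (3) and Corollaries 1, 2],

$$\mu'_k+\mu''_k=\nu_k+\gamma_k,\qquad \mu'_k=\mu'_{nd-k},\qquad \mu''_k+\nu_{nd-k}=\tau_Z. \tag{1}$$

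We use the last two identities only when $Z$ is not a cone.

Throughout, an integer $k$ determines

$$a=k/d,\qquad p=\lfloor n-a\rfloor,\qquad \lambda=e^{-2\pi ia}.$$

Let $H^j_\lambda$ be the $\lambda$-eigenspace of the monodromy on the reduced cohomology $\widetilde H^j(f^{-1}(1),\mathbb C)$. It carries the Hodge filtration $F$ and the pole order filtration $P\supset F$. The pole order spectral sequence of [DS] starts from $M$ and $N$. Its differentials are maps $\mathrm d^{(r)}:N^{(r)}_{k+rd}\to M^{(r)}_k$, and $M^{(\infty)}_k=\mathrm{Gr}_P^pH^{n-1}_\lambda$.

For smooth $Z$, the module $M$ gives both the Hodge numbers of the Milnor fiber and the roots of the Bernstein–Sato polynomial $b_f(s)$, see [St], [Ma]. Dimca and Saito [DS] studied what remains of this under (IS). When the singularities are weighted homogeneous, Saito [Sa4] proved that the spectral sequence degenerates at $E_2$ and derived a method for computing roots, see also [JS]. For all other singularities the $E_2$-degeneration fails [DS, Theorem 5.2]. We treat the general case.

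We need some local data. Fix a general linear form $y$ and put $h=f|_{y=1}$. Let $\Xi$, $H''$, $G$ be the direct sums over $z\in\Sigma$ of the Jacobian modules, Brieskorn lattices and Gauss–Manin systems of the germs $(h,z)$. Set

$$u=\partial_t^{-1},\qquad \sigma=\partial_tt,$$

so that $G=H''[u^{-1}]$ and $\Xi=H''/uH''$. These spaces carry the filtration $V$, indexed so that $\sigma-\alpha$ is nilpotent on $\mathrm{Gr}_V^\alpha G$. We abbreviate $X/V^\alpha X$ to $X/V^\alpha$.

The jumps of $V$ on $\Xi$ are the local spectral numbers $\alpha_1\le\dots\le\alpha_{\mu_Z}$. They lie in $(0,n-1)$ and are symmetric about $(n-1)/2$. One has $V^{>\alpha_{\mu_Z}-1}G\subset H''\subset V^{\alpha_1}G$, see [ScSt]. Put

$$\widetilde H''=\textstyle\sum_{i\ge0}\sigma^iH'',\qquad \rho=\min\{r\ge0\mid u^r\widetilde H''\subset H''\}.$$

The inclusions above give $\rho\le n-2$. By [SaK], $\rho=0$ exactly when all the singularities are weighted homogeneous.

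For $\eta\in\Omega^{n-1}$, let $[\eta]\in H''$ be the class of its restriction to $\{y=1\}$. For $\omega\in\Omega^n$, put $[\omega]=[\iota\omega]$, where $\iota$ is contraction with the Euler vector field.

**Theorem 1.** *For every $k$, let $h_a:\Xi/V^{a-1}\to\Xi/V^a$ be multiplication by $h$. There is an exact sequence*

$$0\to\mathrm{Gr}_F^pH^{n-2}_\lambda\to N_k\to\operatorname{Ker}h_a\to\mathrm{Gr}_F^pH^{n-1}_\lambda\to M_k\to\operatorname{Coker}h_a\to0,$$

*in which the maps leaving $N_k$ and $M_k$ take local classes.*

**Corollary 1.** *For every $k$ we have $\mu'_k\le\dim\mathrm{Gr}_F^pH^{n-1}_\lambda$ and*

$$\mu'_k+\#\{i\mid a-1<\alpha_i<a\}\le\gamma_k. \tag{2}$$

Without its first term, (2) is Varchenko's spectral bound [Va]. Without its second term, it is a positive answer to [DS, Question 1]. The first inequality of the corollary was asked for in [DS, Remark 3.6(i)]. Walther [Wa] proved such a bound for $d<k\le2d$.

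Next consider the global Brieskorn modules

$$B=\Omega^n/\mathrm df\wedge\mathrm d\Omega^{n-2},\qquad E=\{\eta\in\Omega^{n-1}\mid \mathrm d\eta=\mathrm df\wedge\eta=0\}/\mathrm df\wedge \mathrm d\Omega^{n-3}.$$

**Theorem 2.** (i) *We have $E_{k-d}\cong F^pH^{n-2}_\lambda=P^pH^{n-2}_\lambda$.*

(ii) *There is an exact sequence*

$$0\to F^pH^{n-1}_\lambda\to B_k\to Q_a\to0,\qquad Q_a:=H''/\big((a-\sigma)uH''+V^aH''\big),$$

*and $\dim Q_a=\#\{i\mid\alpha_i<a\}$.*

(iii) *The pole order spectral sequence degenerates at $E_{\rho+2}$ and not earlier.*

So the Poincaré series of $B$ and $E$, together with the local spectra, give the spectrum of each Milnor cohomology group separately. The page of degeneration is a purely local invariant. The case $\rho=0$ of (iii) is Saito's degeneration theorem [Sa4].

Let $b_Z(s)$ be the least common multiple of the local Bernstein–Sato polynomials of $Z$. By Malgrange [Ma], $b_Z(s)=\pm(s+1)\beta(-s)$, where $\beta$ is the minimal polynomial of $\sigma$ on $\widetilde H''/u\widetilde H''$. Put

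$$c_a(\sigma)=\big(\beta(\sigma)-\beta(a)\big)/(\sigma-a).$$

Call $k$ *solvable* if for every $\omega\in\Omega^n_k$ there are $\eta_i\in\Omega^{n-1}_{k+id}$ $(0\le i\le\rho)$ with

$$\mathrm df\wedge\eta_\rho=0,\qquad \mathrm d\eta_i=\mathrm df\wedge\eta_{i-1}\ \ (1\le i\le\rho),\qquad \mathrm d\eta_0=\beta(a)\,\omega\ \text{ in }M, \tag{3}$$

$$\textstyle\sum_{i=0}^\rho u^{-i}[\eta_i]\equiv\tfrac1d\,c_a(\sigma)[\omega]\mod u\widetilde H''. \tag{4}$$

These form a finite linear system, since $u^{-\rho}H''/u\widetilde H''$ is finite dimensional.

**Theorem 3.** *We have*

$$b_f(s)=b_Z(s)\prod_k\,(s+k/d),$$

*where $k$ runs over the integers in $[n,nd)$ that are not solvable.*

Let $\mathcal R_f,\mathcal R_Z$ be the sets of roots of $b_f(-s)$ and $b_Z(-s)$. The closest earlier result is Saito's criterion [Sa3, Theorem 2]:

$$a\in\mathcal R_f\iff M^{(\infty)}_k\ne0,\qquad\text{provided }a\notin\mathcal R_Z+\mathbb Z_{\le0}. \tag{5}$$

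Theorem 3 needs no such proviso, and it also gives the multiplicities.

The minimal exponent $\widetilde\alpha_f$ is the smallest root of $b_f(-s)/(1-s)$.

**Theorem 4.** *Let $f$ be any reduced homogeneous polynomial of degree $d$, and let $r$ be the codimension of $\operatorname{Sing}f^{-1}(0)$ in $\mathbb C^n$. Then $\widetilde\alpha_f\ge r/d$, with equality if and only if $f$ is a polynomial in $r$ linear forms.*

The inequality is known, see [MP], [Pa]. For $d>r$ the equality case concerns log canonical thresholds, and is due to Ein–Mustață and de Fernex–Ein–Mustață [EM], [dFEM]. The following consequence was conjectured after Theorem 3 of [DS].

**Corollary 2.** *If $Z$ satisfies* (IS) *and is not a cone, then $k/d>\max\mathcal R_Z$ for all $k>(n-1)d-n$.*

In this range the roots have a simple description. For $j<d+n$, put

$$M^\flat_j=\{\omega\in M_j\mid[\omega]\in(\sigma-j/d)\,uH''\}.$$

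Here $M_j=B_j$, so $[\omega]$ is well defined. We have $M_j^\flat\subset M'_j$, with equality if $\rho=0$.

**Theorem 5.** *Suppose $Z$ is not a cone and $k>(n-1)d-n$. Then $\dim M^{(\infty)}_k=\dim M^\flat_{nd-k}$, and*

$$k/d\in\mathcal R_f\iff M^\flat_{nd-k}\ne0.$$

**Corollary 3.** *If $d>2n\mu_Z$, then $M'\to M^{(\infty)}$ is injective if and only if all the singularities of $Z$ are weighted homogeneous.*

Theorem 5 extends [DS, Theorem 3] to arbitrary isolated singularities. The injectivity in Corollary 3 was proposed in [DS]. Saito [Sa4] proved it in the weighted homogeneous case and noted that it can fail otherwise. The corollary shows that in large degree it always fails otherwise.

Our main tool is the microlocal $V$-filtration on the Koszul complex. In degree $k$, the part of index $>k/d$ is acyclic, the part of index $k/d$ gives the Hodge filtration, and the part of index $<k/d$ is local. We deduce this from a theorem of Chen and Dirks [CD]. A role for $V$ was anticipated in [DS, Remark 5.9], and vanishing cycles are also central in [Sa4]. Apart from Theorem 4, we obtain no such results when $\dim\Sigma>0$.

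Section 1 studies the $V$-filtration for an arbitrary homogeneous polynomial. Sections 2, 3 and 4 prove Theorems 1, 2 and 3. Section 5 treats minimal exponents, and Section 6 the largest roots.

## 1. Microlocal $V$-filtration

In this section $f$ is any homogeneous polynomial of degree $d\ge2$.

**1.1. Gauss–Manin complexes.** Let $\mathcal D$ be the Weyl algebra and $\mathcal B=R[u,u^{-1}]\delta$, with

$$\partial_i(\phi u^j\delta)=(\partial_i\phi)u^j\delta-(\partial_if)\phi u^{j-1}\delta,\qquad t(\phi u^j\delta)=f\phi u^j\delta+j\phi u^{j+1}\delta .$$

Then $\sigma=u^{-1}t$ commutes with $\mathcal D$, and $\sigma u=u(\sigma+1)=t+u$. Put $F_q\mathcal B=u^{-q}R[u]\delta$.

The microlocal filtration $V$ has the following properties, see [Sa2] and [DS, 4.11].

- It is a discrete exhaustive filtration by $\mathcal D[\sigma]$-submodules, with $uV^\alpha=V^{\alpha+1}$ and $F_0\subset V^{>0}$.
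- The operator $\sigma-\alpha$ is nilpotent on $\mathrm{Gr}_V^\alpha\mathcal B$.
- Up to a shift of $F$, the module $(\mathrm{Gr}_V^\alpha\mathcal B,F)$ is the $e^{-2\pi i\alpha}$-eigensummand of the filtered $\mathcal D$-module underlying the vanishing cycle Hodge module of $f$ [Sa1]. In particular it is supported on $\operatorname{Sing}f^{-1}(0)$.

Moreover $\bigcap_\alpha V^\alpha\mathcal B=0$. Indeed, this intersection is a proper submodule stable under $\mathcal D$, $t$ and $u^{\pm1}$. These operators generate all differential operators on $R[u^{\pm1}]$, so $\mathcal B$ is simple over them.

Grade $\mathcal B$ by $\deg u=d$ and $\deg\delta=0$. Both $F$ and $V$ are homogeneous, and

$$\textstyle\sum_ix_i\partial_i=e-d\sigma\quad\text{on }\mathcal B_e. \tag{1.1.1}$$

The de Rham complex of $\mathcal B$ is $C=\Omega^\bullet[u^{\pm1}]$, with differential $D=\mathrm d-u^{-1}\mathrm df\wedge$. It satisfies

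$$D\iota+\iota D=d\,(a-\sigma)\quad\text{on }C_k. \tag{1.1.2}$$

Define the subcomplex $L\subset C$ by $L^j=\Omega^j\otimes F_{j-n}\mathcal B=u^{n-j}\Omega^j[u]$, and put $K=L/uL$. This is the Koszul complex, with $H^nK=M$ and $H^{n-1}K=N$. Each $L_k$ is finite dimensional. We give $L$ and $K$ the filtrations induced by $V$.

By [DS, 4.5], $H^{j+1}(C_k)=H^j_\lambda$, and the image of $H^{j+1}(L_k)$ in it is $P^p$. The pole order spectral sequence is that of the filtration $u^iL$.

**1.2. Monodromic Hodge modules.** Let $(\mathcal M,F)$ underlie a mixed Hodge module on $\mathbb C^n$. Suppose $\mathcal M=\bigoplus_\chi\mathcal M^\chi$ compatibly with $F$, where $\sum\partial_ix_i-\chi$ is nilpotent on $\mathcal M^\chi$. This decomposition splits the $V$-filtration along the origin, so [CD, Theorems 1.1 and 1.2] give the following.

(a) For $\chi>0$, the Koszul complex $\mathcal M^\chi\to\dots\to\mathcal M^{\chi+n}$ of $x_1,\dots,x_n$ is filtered acyclic.

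(b) For $\chi<0$, the de Rham complex $\mathcal M^{\chi+n}\to\dots\to\mathcal M^\chi$ is filtered acyclic.

(c) For $\chi=0$, this de Rham complex is strict. It computes the pull-back $i^*\mathcal M$ to the origin with its Hodge filtration.

These statements pass to the eigensummands $\mathrm{Gr}_V^\alpha\mathcal B$. By (1.1.1), the part of degree $e$ of $\mathrm{Gr}_V^\alpha\mathcal B$ has $\chi=e+n-d\alpha$.

**Proposition 1.3.** (i) *The complexes $V^{>a}L_k$ and $V^{>a}K_k$ are acyclic.*

(ii) *The map $H^{j+1}(V^aL_k)\to H^{j+1}(C_k)$ is injective with image $F^pH^j_\lambda$. Also $H^{j+1}(V^aK_k)=\mathrm{Gr}_F^pH^j_\lambda$.*

(iii) *Let $\mathcal E$ be $F_q\mathrm{Gr}_V^\alpha\mathcal B$ or $\mathrm{Gr}_q^F\mathrm{Gr}_V^\alpha\mathcal B$. If $e+n>d\alpha$, then $(H^i_{\mathfrak m}\mathcal E)_e=0$ for all $i$.*

*Proof.* The complex $\mathrm{Gr}_V^\alpha C_k$ is the de Rham complex of 1.2 with $\chi=k-d\alpha$. By (b), it is filtered acyclic for $\alpha>a$. Since $V$ is separated, it is a finite filtration on each $(u^iL)_k$. This proves (i), and shows that $V^{>a}C_k$ is acyclic.

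By (1.1.2), $\mathrm{Gr}_V^\alpha C_k$ is acyclic for $\alpha<a$ as well, hence so is $C_k/V^a$. Thus $H^\bullet(C_k)=H^\bullet(\mathrm{Gr}_V^aC_k)$. The stalk of the vanishing cycles at the origin is the reduced Milnor cohomology, so (ii) follows from (c). The index $p$ is fixed by the usual normalization of the spectrum [DS, 3.2].

For (iii), statement (a) gives $\operatorname{Ext}^i_R(\mathbb C,\mathcal E)_e=0$ whenever $e+n>d\alpha$. Each $R/\mathfrak m^l$ is a successive extension of modules $\mathbb C(-m)$ with $m\ge0$. Hence $\operatorname{Ext}_R^i(R/\mathfrak m^l,\mathcal E)_e=0$ in the same range. Now take the limit over $l$. ∎

## 2. Koszul cohomologies

In this section we compute the part of index $<k/d$ from the singular points, and prove Theorem 1 and Corollary 1. We assume (IS).

**2.1. Localization.** Identify $\{y\ne0\}$ with $\{y=1\}\times\mathbb C^*$, so that $f=y^dh$. Let $\mathcal B_h,C_h,L_h,K_h$ be the objects of 1.1 for $h$, in $n-1$ variables.

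The substitution $t\mapsto y^dt$, $u\mapsto y^du$ identifies $\mathcal B[y^{-1}]_e$ with $y^e\mathcal B_h$. It respects $F$ and $\sigma$. It respects $V$ because it only multiplies $t$ by a unit.

Write an element of $C[y^{-1}]_k$ as $y^k(\eta+\frac{\mathrm dy}{y}\wedge\xi)$ with $\eta,\xi\in C_h$. By (1.1.1),

$$C[y^{-1}]_k=\operatorname{Cone}\big(d\,(a-\sigma):C_h\to C_h\big)[-1].$$

Comparing powers of $u$, we get

$$L[y^{-1}]_k=\operatorname{Cone}\big(d\,(a-\sigma):uL_h\to L_h\big)[-1]. \tag{2.1.1}$$

Both identifications respect $V$. The local class extends to a map $[\,\cdot\,]:C^{n-1}\oplus C^n\to G$ commuting with $u$ and $\sigma$. It kills $DC^{n-2}$, and $[D\eta]=d\,(a-\sigma)[\eta]$ for $\eta\in C_k^{n-1}$.

**2.2. The local terms.** We recall the isolated singularity case [DS, 4.11]. The top cohomologies of the analytic stalks of $L_h$ and $C_h$ along $\Sigma$ are $H''$ and $G$, and $V$ induces the usual filtration on $G$. The complexes $\mathrm{Gr}^F_q\mathrm{Gr}_V^\alpha C_h$ are supported on $\Sigma$ and have cohomology only in degree $n-1$.

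It follows that $u^iL_h/V^\alpha$, $C_h/V^\alpha$, and the quotient of the second by the first, have cohomology only in degree $n-1$. Hence $H^{n-1}(u^iL_h/V^\alpha)$ embeds in $G/V^\alpha$, and we obtain

$$H^{n-1}(u^iL_h/V^\alpha)=u^iH''/V^\alpha,\qquad H^{n-1}(K_h/V^\alpha)=\Xi/V^\alpha. \tag{2.2.1}$$

The same holds with $V^{>\alpha}$ in place of $V^\alpha$.

**Lemma 2.3.** *Localization at $y$ is bijective on $(L/V^a)_k$ and on $(K/V^a)_k$. It is also bijective on $(K^j/V^{>a})_k$ for $j<n$.*

*Proof.* Each term is a finite successive extension of modules $\Omega^j\otimes\mathcal E$, with $\mathcal E$ as in Proposition 1.3(iii). Such an $\mathcal E$ is supported on lines that meet $\{y=0\}$ only at the origin. So the kernel and cokernel of $\mathcal E\to\mathcal E[y^{-1}]$ are $H^0_{\mathfrak m}\mathcal E$ and $H^1_{\mathfrak m}\mathcal E$. The relevant degree is $e=k-j$, and $e+n>d\alpha$ in all the cases listed. ∎

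**2.4. Proof of Theorem 1.** We have $(a-\sigma)u=(a-1)u-t$, which is $-h$ modulo $u$. By Lemma 2.3, (2.1.1) and (2.2.1), the complex $(K/V^a)_k$ is therefore quasi-isomorphic to

$$h_a:\Xi/V^{a-1}\to\Xi/V^a,$$

placed in degrees $n-1$ and $n$. Take the long exact sequence of $0\to V^aK_k\to K_k\to(K/V^a)_k\to0$ and apply Proposition 1.3(ii). ∎

**2.5. Proof of Corollary 1.** The surjection $M_k\to\operatorname{Coker}h_a$ factors through $M[y^{-1}]_k$, so it kills $M'_k$. By Theorem 1, this gives the first inequality, together with

$$\mu''_k\ge\dim\operatorname{Coker}h_a. \tag{2.5.1}$$

By Proposition 1.3(i), $N_k=H^{n-1}(K/V^{>a})_k$. By the last assertion of Lemma 2.3, this group embeds in the cohomology of the localized complex. Hence

$$N_k\hookrightarrow\operatorname{Ker}\big(h:\Xi/V^{>a-1}\to\Xi/V^{>a}\big). \tag{2.5.2}$$

The right side lies in the kernel of $h:\Xi/V^{>a-1}\to\Xi/V^a$. This last map has cokernel $\operatorname{Coker}h_a$. The dimension of its target exceeds that of its source by $m:=\#\{i\mid a-1<\alpha_i<a\}$. Therefore

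$$\nu_k\le\dim\operatorname{Coker}h_a-m\le\mu''_k-m.$$

Since $\gamma_k-\mu'_k=\mu''_k-\nu_k$ by (1), we get (2). ∎

**Remark 2.6.** In particular the local class embeds $N_k$ in $\operatorname{Ker}(h:\Xi\to\Xi)$, which has dimension $\tau_Z$. Theorem 1 and (2.5.2) give

$$N_k\cap V^{>a-1}\Xi=0,\qquad N_k\cap V^{a-1}\Xi\cong\mathrm{Gr}^p_FH^{n-2}_\lambda.$$

This is the description of $\mathrm{Gr}_VN$ expected in [DS, (5.9.1)], now for all isolated singularities.

## 3. Brieskorn modules

In this section we apply the same argument to $L$, and prove Theorem 2.

**3.1. The cohomology of $L$.** We claim that

$$H^n(L)=B,\qquad H^{n-1}(L)_k=E_{k-d}. \tag{3.1.1}$$

Consider a cochain in $L^j$, with $j\ge1$, whose highest term $\eta u^l$ has $\mathrm d\eta=0$ and $l>n-j$. By the Poincaré lemma $\eta=\mathrm d\zeta$, and subtracting $D(\zeta u^l)\in DL^{j-1}$ lowers $l$.

Thus every cocycle in $L^j$ is cohomologous to some $\eta u^{n-j}$ with $\mathrm d\eta=\mathrm df\wedge\eta=0$. For $j\ge2$, apply the same reduction to a primitive of $\eta u^{n-j}$. It shows that this cocycle is a coboundary exactly when $\eta\in \mathrm df\wedge \mathrm d\Omega^{j-2}$. This proves the claim.

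**3.2. Proof of Theorem 2(i), (ii).** By Lemma 2.3, (2.1.1) and (2.2.1), the complex $(L/V^a)_k$ is quasi-isomorphic to

$$a-\sigma:\ uH''/V^a\to H''/V^a,$$

placed in degrees $n-1$ and $n$. This map is injective, because $a-\sigma$ is bijective on $G/V^a$. Its cokernel $Q_a$ therefore has dimension $\dim\Xi/V^a$.

The long exact sequence for $V^aL_k\subset L_k$ now gives $H^{n-1}(V^aL_k)=H^{n-1}(L_k)$ and

$$0\to H^n(V^aL_k)\to B_k\to Q_a\to0.$$

Proposition 1.3(ii) and (3.1.1) yield both assertions. ∎

**3.3. Proof of Theorem 2(iii).** The differential $\mathrm d^{(r)}$ is nonzero exactly when the graded $\mathbb C[u]$-module $H^\bullet(L)$ has a direct summand $\mathbb C[u]/(u^r)$, compare [DS, Theorem 2]. By (i), $H^{n-1}(L)$ is torsion-free. Let

$$T=\operatorname{Ker}\big(B\to H^n(C)\big)$$

be the torsion of $B$. We must show that $u^rT=0$ if and only if $r\ge\rho+1$.

The subspace $F^pH^{n-1}_\lambda\subset B_k$ injects into $H^n(C_k)$. Hence $T_k\to Q_a$ is injective. It is bijective for $k\gg0$, since then $F^pH^{n-1}_\lambda=H^{n-1}_\lambda$. In particular $T\neq0$.

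For $\omega\in T_k$, it follows that $u^r\omega=0$ if and only if $u^r[\omega]$ vanishes in $Q_{a+r}$. Since $\sigma u^r=u^r(\sigma+r)$, this is equivalent to

$$(a-\sigma)^{-1}[\omega]\in u^{1-r}H''\quad\text{in }G/V^a. \tag{3.3.1}$$

The operator $(a-\sigma)^{-1}$ preserves the finite dimensional space $\widetilde H''/V^a$, and $\widetilde H''\subset u^{-\rho}H''$. Hence $u^{\rho+1}T=0$.

Conversely, suppose $u^rT=0$, so that $r\ge1$. Fix $c$ with $V^cG\subset H''$, and let $\xi\in H''$. For large $k$, the map $T_k\to Q_a$ is onto, so (3.3.1) gives

$$(a-\sigma)^{-1}\xi\in u^{1-r}H''\quad\text{in }G/V^c.$$

The left side is a rational function of $a$, and the inclusion holds for infinitely many $a$. It therefore holds for every coefficient $\sigma^i\xi$ of the expansion at $a=\infty$. Thus $\widetilde H''\subset u^{1-r}H''$, that is, $r\ge\rho+1$. ∎

## 4. Bernstein–Sato polynomials

In this section we prove Theorem 3. Hodge theory is not needed here.

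**4.1. The microlocal $b$-function.** Put

$$\mathcal G=\mathcal D[\sigma,u]\,\delta\subset\mathcal B,\qquad \mathcal Q=\mathcal G/u\mathcal G.$$

By [Sa2], $b_f(s)=\pm(s+1)\beta_f(-s)$, where $\beta_f$ is the minimal polynomial of $\sigma$ on $\mathcal Q$. The roots of $\beta_f$ are less than $n$. By (1.1.1), $\mathcal G=\mathcal D\cdot F_0\mathcal B$ and $\mathcal Q=\mathcal D\delta$.

The modules $\mathcal B/\mathcal G$ and $\mathcal Q$ are supported on $\operatorname{Sing}f^{-1}(0)$. Under 2.1 their localizations correspond to $\mathcal B_h/\mathcal G_h$ and $\mathcal Q_h$, which are supported on $\Sigma$.

On modules supported at finitely many points, the de Rham complex $\mathrm{DR}$ has only top cohomology, and that cohomology is a faithful exact functor. Consequently

$$H^{n-1}\mathrm{DR}(\mathcal B_h/\mathcal G_h)=G/\widetilde H'',\qquad H^{n-1}\mathrm{DR}(\mathcal Q_h)=\widetilde H''/u\widetilde H''.$$

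In particular $\beta$ is the minimal polynomial of $\sigma$ on $\mathcal Q[y^{-1}]$. Let $\mathcal Q^0\subset\mathcal Q$ be the largest submodule supported at the origin.

**Lemma 4.2.** *The local class gives injections*

$$H^{n-1}\mathrm{DR}(\mathcal B/\mathcal G)_k\hookrightarrow G/\widetilde H'',\qquad H^{n-1}\mathrm{DR}(\mathcal Q/\mathcal Q^0)_k\hookrightarrow\widetilde H''/u\widetilde H''.$$

*Proof.* Let $\mathcal M$ be either module. The kernel and cokernel of $\mathcal M\to\mathcal M[y^{-1}]$ are supported at the origin, so their de Rham cohomology lies in degree $n$. Hence localization is injective on $H^{n-1}\mathrm{DR}$. As in 2.1, $\mathrm{DR}(\mathcal M[y^{-1}])_k$ is the cone of $d\,(a-\sigma)$ on $\mathrm{DR}(\mathcal M_h)$. Its $H^{n-1}$ is therefore a subspace of $H^{n-1}\mathrm{DR}(\mathcal M_h)$. ∎

**4.3. Proof of Theorem 3.** The polynomial $\beta$ divides $\beta_f$, and $\beta_f/\beta$ is the minimal polynomial of $\sigma$ on

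$$\mathcal Q^1:=\beta(\sigma)\mathcal Q\subset\mathcal Q^0.$$

By (1.1.2), $\sigma$ acts on $H^n\mathrm{DR}(\mathcal Q^1)_k$ as the scalar $a$. So $\beta_f/\beta$ is the product of the factors $\sigma-k/d$ over those $k$ for which this group is nonzero.

The group is spanned by the classes $\beta(\sigma)\omega$ with $\omega\in\Omega^n_k$, and it embeds in $H^n\mathrm{DR}(\mathcal Q^0)_k$. It suffices to prove that the following conditions on $\omega$ are equivalent.

(a) The class of $\beta(\sigma)\omega$ vanishes in $H^n\mathrm{DR}(\mathcal Q^0)$.

(b) There is $\eta'\in\mathrm{DR}^{n-1}(\mathcal G)_k$ with $D\eta'\equiv\beta(\sigma)\omega$ modulo $\mathrm{DR}^n(u\mathcal G)$, and $[\eta']\in u\widetilde H''$.

(c) There is $\eta\in C^{n-1}_k$ with $D\eta\equiv\beta(a)\omega$ modulo $u\Omega^n[u]$, and $[\eta]\equiv\frac1dc_a(\sigma)[\omega]$ modulo $u\widetilde H''$.

(d) The system (3), (4) has a solution.

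*(a) ⇔ (b).* A primitive in $\mathrm{DR}(\mathcal Q^0)$ has zero local class, so (a) implies (b). Conversely, $\eta'$ in (b) is a cocycle of $\mathrm{DR}(\mathcal Q/\mathcal Q^0)$ with zero local class. By Lemma 4.2 it is a coboundary there, which gives (a).

*(b) ⇔ (c).* By (1.1.2),

$$\beta(\sigma)\omega=\beta(a)\omega-\tfrac1dD\big(c_a(\sigma)\iota\omega\big).$$

Given (b), take $\eta=\eta'+\frac1dc_a(\sigma)\iota\omega$. Since $u\mathcal G=\mathcal D\cdot F_{-1}\mathcal B$, we have

$$\mathrm{DR}^n(u\mathcal G)=u\Omega^n[u]+D\big(\mathrm{DR}^{n-1}(u\mathcal G)\big).$$

Changing $\eta$ by an element of $\mathrm{DR}^{n-1}(u\mathcal G)$ then gives (c).

Conversely, $\eta$ in (c) is a cocycle of $\mathrm{DR}(\mathcal B/\mathcal G)$ with zero local class. By Lemma 4.2 we may change it by a coboundary so that it lies in $\mathrm{DR}(\mathcal G)$. The same formula then defines $\eta'$.

*(c) ⇔ (d).* Write $\eta=\sum_{i\le r}\eta_iu^{-i}$ in (c), and suppose $r>\rho$. The coefficient of $u^{-r-1}$ in $D\eta$ gives $\mathrm df\wedge\eta_r=0$. Moreover

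$$[\eta_r]\in u^r[\eta]+uH''\subset u^r\widetilde H''+uH''\subset uH''.$$

By Remark 2.6, $\eta_r=\mathrm df\wedge\zeta$ for some $\zeta$. Adding $D(\zeta u^{1-r})$ lowers $r$, so we may assume $r=\rho$.

The terms with $i\le-2$ affect neither congruence. The term with $i=-1$ only changes $D\eta$ by an arbitrary element of $\mathrm df\wedge\Omega^{n-1}$ modulo $u\Omega^n[u]$. Comparing powers of $u$ now turns (c) into (3) and (4). ∎

**Remark 4.4.** If $\beta(a)\ne0$, then in the presence of (3), condition (4) just says that $\sum u^{-i}[\eta_i]\in\widetilde H''$. Indeed, modulo $u\widetilde H''$ we have

$$d\,(a-\sigma)[\eta]\equiv\beta(a)[\omega]\equiv(a-\sigma)c_a(\sigma)[\omega],$$

and $a-\sigma$ is invertible on $\widetilde H''/u\widetilde H''$. This local condition is what the pole order filtration does not record.

**Example 4.5.** For $f=x_1x_2x_3$ we have $\rho=0$ and $\beta=\sigma-1$. If $k>3$, then $M^{(2)}_k=0$ by [DS, Example 5.7(i)], so $k$ is solvable.

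For $k=3$, a solution of (3) is the contraction of $\omega$ with a vector field $\sum w_ix_i\partial_i$, where $\sum w_i=0$. Its class at the $i$-th node is $w_i[\omega]$. Condition (4) would require $w_i=\frac13$ for all $i$, which is impossible. So Theorem 3 gives $b_f(s)=(s+1)^2\cdot(s+1)$, as expected.

## 5. Minimal exponents

In this section we prove Theorem 4 and Corollary 2, starting from the case (IS).

**Proposition 5.1.** *Under* (IS) *we have $\alpha_1\ge(n-1)/d$. If equality holds, then $Z$ is a cone.*

*Proof.* Take $k=n-1$ in Theorem 1. Since $M_k=0$, the map $h_a$ is onto. As $h$ is nilpotent on $\Xi$, this forces $\Xi/V^a=0$, which is the inequality.

We next note a symmetry. Put $m(k)=\dim\mathrm{Gr}_F^pH^{n-2}_\lambda$. Then

$$m(k)=m\big((n+1)d-k\big). \tag{5.1.1}$$

Indeed, by the Lefschetz theorem for hypersurface complements [HL], $H^{n-2}(f^{-1}(1))$ embeds in the Milnor cohomology of $f|_{y=0}$. This is a morphism of mixed Hodge structures commuting with the monodromy. The polynomial $f|_{y=0}$ has an isolated singularity. By [St], its Milnor cohomology is pure of weight $n-2$ for $\lambda\ne1$, and of weight $n-1$ for $\lambda=1$. Thus (5.1.1) is Hodge symmetry.

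Suppose now that $\alpha_1=(n-1)/d$ and that $Z$ is not a cone. Take $k=nd-n+1$, so that $a-1$ is the largest spectral number. By (1), $\nu_k=\tau_Z-\mu''_{n-1}=\tau_Z$. By Remark 2.6, $N_k$ is then the whole kernel of $h$ on $\Xi$.

This kernel contains $V^{a-1}\Xi\neq0$, because $hV^{a-1}\Xi\subset V^a\Xi=0$. Theorem 1 therefore gives $m(k)\ne0$. By (5.1.1), $m(d+n-1)\ne0$, and Theorem 1 gives $N_{d+n-1}\ne0$. This is a linear relation with constant coefficients among the partial derivatives of $f$. So $Z$ is a cone, a contradiction. ∎

**5.2. Proof of Theorem 4.** If $f$ is a polynomial in $r$ linear forms, it has an isolated singularity in those variables, and $\widetilde\alpha_f=r/d$. This also settles the case $r=n$.

Assume next that $r=n-1$, which is (IS). By [Sa2], $\widetilde\alpha_f$ is the largest $\alpha$ with $\delta\in V^\alpha\mathcal B$. The corresponding number for $h$ is $\alpha_1$, see [Ma].

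If $\alpha:=\widetilde\alpha_f<n/d$, Proposition 1.3(iii) with $e=0$ shows that $\delta$ stays nonzero in $F_0\mathrm{Gr}^\alpha_V\mathcal B[y^{-1}]$. So $\widetilde\alpha_f=\alpha_1$ in that case. The theorem now follows from Proposition 5.1.

In general, let $W\subset\mathbb C^n$ be a general linear subspace of dimension $r+1\ge3$. Then $f|_W$ satisfies (IS). By [MP, Theorem E],

$$\widetilde\alpha_f\ge\widetilde\alpha_{f|_W}\ge r/d.$$

Suppose $\widetilde\alpha_f=r/d$. Then $Z\cap\mathbb PW$ is a cone, so it has a point $z$ of multiplicity $d$.

We claim that $Z$ itself has multiplicity $d$ at $z$. The subspaces $\mathbb PW$ through a fixed point have codimension $n-1-r=\dim\operatorname{Sing}Z$ in the Grassmannian. Those on which the multiplicity at that point increases have strictly larger codimension. So for general $W$ the multiplicity increases at no point of $\operatorname{Sing}Z$. By Bertini's theorem $z\in\operatorname{Sing}Z$, and the claim follows.

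The points of multiplicity $d$ form a linear space, the vertex of $Z$. It meets a general $\mathbb P^r$, so its dimension is at least $n-1-r$. Thus $f$ is a polynomial in $r$ linear forms. ∎

**5.3. Proof of Corollary 2.** The roots of $\beta$ are at most $\alpha_{\mu_Z}$, because $V^{>\alpha_{\mu_Z}}G\subset u\widetilde H''$. By Proposition 5.1,

$$\alpha_{\mu_Z}=n-1-\alpha_1<(n-1)(d-1)/d\le k/d.$$

The remaining element $1$ of $\mathcal R_Z$ is also smaller than $k/d$, since $n,d\ge3$. ∎

## 6. The largest roots

In this section we prove Theorem 5 and Corollary 3 by duality. We assume (IS) and that $Z$ is not a cone. Put $j=nd-k$ and $b=j/d$.

**6.1. Duality.** The residue pairing between $H^n_{\mathfrak m}(\Omega^i)$ and $\Omega^{n-i}$ is perfect on graded pieces, and the residue of an exact form is zero. Pair $\xi u^l$ with $\eta u^{n-l}$ by $(-1)^l\operatorname{Res}(\xi\wedge\eta)$. Then $D$ is self-adjoint up to sign, and

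$$H^n_{\mathfrak m}(L^i/u^rL^i)_j\quad\text{is dual to}\quad(u^{1-r}L/uL)^{n-i}_k .$$

The terms of $L/u^rL$ are free $R$-modules, so they have no other local cohomology. Passing to hypercohomology and to the limit over $r$, we get

$$\varprojlim_r\,\mathbb H^n_{\mathfrak m}(L/u^rL)_j=H^n(C/uL)_k^*=\big(H^{n-1}_\lambda/P^{p+1}\big)^*. \tag{6.1.1}$$

**6.2. Proof of Theorem 5.** The hypothesis on $k$ says that $j<d+n$. Hence $H^n(L/u^rL)_j=M_j$ for all $r\ge1$.

The cohomology of $K$ is supported on lines meeting $\{y=0\}$ only at the origin. So the local cohomology of $L/u^rL$ at $\mathfrak m$ is computed by localization at $y$. By (2.1.1), the localized complex in degree $j$ is quasi-isomorphic to

$$\phi_r=b-\sigma:\ uH''/u^{r+1}H''\to H''/u^rH''.$$

Here we use that the critical points of $h$ are isolated [DS, 5.1]. Those with $h\ne0$ contribute nothing, since $(b-\sigma)u\equiv-h$ modulo $u$. We obtain exact sequences of finite dimensional spaces

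$$\operatorname{Ker}\phi_r\to\mathbb H^n_{\mathfrak m}(L/u^rL)_j\to M_j\to\operatorname{Coker}\phi_r ,$$

which remain exact in the inverse limit.

By Proposition 5.1, $b\le1+(n-1)/d<1+\alpha_1$. So $uH''\subset V^{>b}G$, and $b-\sigma$ is bijective on each $V^cG$ with $c>b$, and on its completion. This has two consequences.

- The limit $\varprojlim\operatorname{Ker}\phi_r$ is zero.
- For $r\gg0$ we have $\operatorname{Coker}\phi_r=H''/(b-\sigma)uH''$. This space has dimension $\dim H''/uH''=\mu_Z$.

With (6.1.1), we conclude that

$$\big(H^{n-1}_\lambda/P^{p+1}\big)^*\cong M^\flat_j.$$

Apply this also to $k+d$. Since $M_{j-d}=0$, it gives $P^pH^{n-1}_\lambda=H^{n-1}_\lambda$. Hence $\dim M^{(\infty)}_k=\dim M_j^\flat$. By Corollary 2, the criterion (5) applies, and the assertion about roots follows. ∎

**6.3. Proof of Corollary 3.** The weighted homogeneous case is [Sa4, Theorems 2 and 3]. Otherwise $\tau_Z<\mu_Z$ by [SaK]. Note that $Z$ is then not a cone.

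Take $j=d+n-2$, so that $M_j=\Omega^n_j\cong R_{d-2}$ has dimension $\gamma_j$. Let $J_z$, $\mathfrak m_z$ and $\mu_z$ be the Jacobian ideal, the maximal ideal and the Milnor number of $h$ at $z\in\Sigma$. We have $\mathfrak m_z^{\mu_z}\subset J_z$.

The identity $[\phi\,\partial_ih]=u[\partial_i\phi]$ shows that the image of $J_z^m$ in $H''$ lies in $u$ times the image of $J_z^{m-2}$. Hence $\mathfrak m_z^{2n\mu_z}$ maps into

$$u^nH''\subset V^{>n}G\subset(b-\sigma)uH''.$$

Since $d-2\ge2n\mu_Z-1$, the polynomials in $R_{d-2}$ have arbitrary jets modulo the ideals $\mathfrak m_z^{2n\mu_z}$. So $M_j$ surjects onto $H''/(b-\sigma)uH''$, and onto $\Xi/h\Xi$. These spaces have dimensions $\mu_Z$ and $\tau_Z$. By Theorem 5 and (1), for $k=nd-j$ we get

$$\dim M^{(\infty)}_k=\gamma_j-\mu_Z<\gamma_j-\tau_Z=\mu'_k.$$

Thus $M'_k\to M^{(\infty)}_k$ is not injective. ∎
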